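# On Applicative Bisimulation and Computational Indistinguishability

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a call-by-value probabilistic λ-calculus, applicative bisimilarity, context equivalence and testing equivalence coincide. We determine what is left of this coincidence when contexts run in polynomial time and negligible differences are ignored. Let bisimulation use every true non-interactive assumption, and close it under contexts and hybrid arguments. The resulting relation is incomplete if one-way functions exist, and complete if not even infinitely-often ones do. Under a subexponential assumption, it remains incomplete when given every true statement about first-order oracles. Applicative tests fail in the opposite direction, unconditionally and by an exponential margin.

## 1 Introduction

Most security properties in cryptography are program equivalences. Two experiments are written down, and no efficient adversary should tell them apart, except with negligible advantage. This notion, *computational indistinguishability*, is a form of context equivalence, and it is hard to establish for the same reason: it quantifies over all environments.

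For exact equivalence, coinduction removes that quantifier. Abramsky's applicative bisimulation [1] was extended to probabilistic choice by Dal Lago, Sangiorgi and Alberti [13]. Crubillé and Dal Lago [11] then proved it fully abstract under call-by-value evaluation, by showing that the chain

$$\text{bisimilarity}\ \subseteq\ \text{context equivalence}\ \subseteq\ \text{testing equivalence}$$

collapses. Their examples are statements of perfect security, and both papers name computational indistinguishability as a further goal. The conclusion of [11] asks for a coinductive characterization of it.

Several sound techniques are available. They include asymptotic bisimulations and simulations for processes [20, 25], an approximate logical relation for a polynomial-time λ-calculus [12], and calculi of game hops [14]. Cappai and Dal Lago [8] characterize *linear* contexts by traces. To our knowledge, completeness was open for contexts that can copy, which is the setting of [11].

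In this paper we show that both inclusions above become strict. A bisimulation for computational indistinguishability has to be told some computational facts, for example that pseudorandom strings look random. We tell it *all* the true facts about distributions on strings. We also let it use statistical reasoning, contexts, extensionality and polynomially long hybrid arguments. We then prove the following.

- **Full abstraction fails when cryptography is possible.** If one-way functions exist, some indistinguishable first-order programs cannot be related in this way. If not even infinitely-often one-way functions exist, all indistinguishable programs can (Theorem 3).
- **Higher-order indistinguishability does not reduce to first-order indistinguishability.** Assume subexponentially hard one-way permutations. Then incompleteness persists at second order, even if every true statement about stateless first-order oracles is an axiom (Theorem 4).
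- **Tests are exponentially weaker than contexts.** Adaptive, computationally unbounded tests miss differences that a fixed small context sees with constant advantage. Letting tests nest calls to any fixed depth does not help (Theorem 5). This needs no assumption.

These results answer the question of [11] negatively for applicative bisimulation and for tests. They do not exclude every relation definable as a greatest fixed point, since one can always use whole contexts as labels.

The first two results come from one construction: a congruence that obeys all the rules above and is nevertheless strictly finer than indistinguishability. The cryptographic ingredients are not ours. Theorem 3 uses resettable zero-knowledge arguments of knowledge [2, 7, 9], and its converse follows Goldreich [16] and Impagliazzo and Luby [18]. Theorem 4 uses Pass's superpolynomial simulation [22]. The idea that code can reveal more than behaviour is due to Barak et al. [3].

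The closest barrier we know is Pass's [23], which rules out black-box reductions for certain protocols and assumptions. Here, in contrast, the underivable equivalence is a consequence of one-way functions, and derivations may depend arbitrarily on the code of the programs. Theorem 5 adapts the statistical-query method [5]. Gaps between bisimilarity, contexts and tests also arise with continuous sampling [4].

We work in a probabilistic variant of Cook and Urquhart's feasible λ-calculus [10], so that every program is efficient by construction.

## 2 Three Motivating Examples

Take the one-time pad of [11], and replace its key by the output of a pseudorandom generator:

$$\mathit{EXP}_{\mathit{FST}}=\lambda x.\lambda y.\ x\ \mathsf{xor}\ \mathsf{prg}(\mathsf{rnd}),\qquad \mathit{EXP}_{\mathit{SND}}=\lambda x.\lambda y.\ y\ \mathsf{xor}\ \mathsf{prg}(\mathsf{rnd}).$$

Here $\mathsf{rnd}$ samples $n$ bits, and messages are cut to the length of the pad. After two applications we are left with two distributions on strings, and they are indistinguishable. This is how one hopes a computational bisimulation will work: peel off the functional structure, then appeal to a fact about strings.

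Next, let a program publish a commitment to a bit $b$, together with a function that proves in zero knowledge that it can open the commitment. The programs for $b=0$ and $b=1$ are indistinguishable. But consider a sequence of intermediate programs leading from one to the other. Each of them must still convince the verifier, so the committed bit can be extracted from its *code*. Somewhere along the sequence the bit flips, and that step cannot be justified by a fact about strings, because code is a string.

Finally, let a program choose a secret line over a large field and return a function. This function passes a fresh random point of the line to its argument $g$, and returns one bit of $g$'s answer. A test can only supply closed arguments. Each of them sees a single point, and has no memory in which to keep it. A context can call the function *from inside* $g$, and two points determine the line.

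## 3 Polynomial-Time Programs and Their Semantics

The security parameter is $n$. Integers encode strings and tuples. Circuits are probabilistic, and all cryptographic notions are taken against non-uniform adversaries.

### 3.1 Terms and Types

Types and terms are given by

$$\sigma,\tau::=\mathbf{int}\mid\sigma\times\tau\mid\sigma\to\tau,$$

$$\begin{aligned}M::={}&x\mid k\mid\varphi(M,\dots,M)\mid\lambda x.M\mid MM\mid\langle M,M\rangle\mid\mathsf{fst}\,M\mid\mathsf{snd}\,M\\&\mid\mathsf{if}\ M\ \mathsf{then}\ M\ \mathsf{else}\ M\mid\mathsf{loop}(M,M,M,M).\end{aligned}$$

Here $k\in\mathbb N$. The primitive $\varphi$ ranges over probabilistic polynomial-time algorithms that take $1^n$ and some integers and return an integer. The first argument of $\mathsf{loop}$ has type $\mathbf{int}\to\mathbf{int}$, while the other arguments and the result have type $\mathbf{int}$. The remaining typing rules are standard.

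A *ground type* is a product of copies of $\mathbf{int}$. An *oracle type* is a product of copies of $\mathbf{int}$ and $\mathbf{int}\to\mathbf{int}$.

**Definition 1.** A *scheme* is a term whose free variables have type $\mathbf{int}$; these variables count as values. An *advice* is a sequence $(k_n)$ of integers of polynomial length. A *program* $M$ is a scheme with an advice for each free variable, and $M_n$ is the resulting closed term at parameter $n$. A *value program* is a program whose scheme is a value.

### 3.2 Operational Semantics

Evaluation is call-by-value, from left to right, and pairs are strict. A primitive reduces in one step to a sample of its output. Loops reduce as follows:

$$\mathsf{loop}(V,0,b,k)\to k,\qquad \mathsf{loop}(V,c,b,k)\to\mathsf{loop}(V,\lfloor c/2\rfloor,b,\min(b,Vk))\quad(c>0).$$

We use the $\beta_v$ and let laws without comment. The *skeleton* of a term is obtained by erasing its numerals.

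**Lemma 1.** *For every scheme there is a polynomial $p$ with the following property. If its variables are replaced by numerals of length at most $\ell$, every run at parameter $n$ has at most $p(n+\ell)$ steps and contains only numerals of length at most $p(n+\ell)$. Moreover, the terms in all these runs have finitely many skeletons.*

*Proof.* Call a scheme *tame* if it satisfies the statement. We define good values and good schemes by induction on types.

- Values of type $\mathbf{int}$ are good, and so are pairs of good values.
- A function $V$ is good if $VU$ is a good scheme for every good value $U$.
- A scheme is good if it is tame and its results are instances of finitely many good values.

Suppose that $M$ is good, that its results are instances of $V_1,\dots,V_j$, and that $E$ is an evaluation context with every $E[V_i]$ good. Then $E[M]$ is good: the polynomial bounds compose, and the sets of skeletons stay finite. Goodness is also preserved by one-step expansion.

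Induction on typing derivations now shows that substituting good values for the variables of any term gives a good scheme. Only $\mathsf{loop}(V,c,b,k)$ needs comment. The scheme $Vy$ is good for a fresh variable $y$. The loop runs at most $|c|$ instances of it in sequence, each with $y\le\max(b,k)$, and inside evaluation contexts of a fixed skeleton. ∎

The bounds depend on the primitives only through the lengths of their outputs.

Programs can therefore be run by polynomial-size circuits. Conversely, a polynomial-size circuit with oracle gates for finitely many functions of type $\mathbf{int}\to\mathbf{int}$ can be written as a program taking these functions as arguments. One loop suffices, with the partially evaluated circuit as its state.

### 3.3 Context Equivalence

**Definition 2.** An *observer* of type $\sigma$ is a pair $O=(K,S)$, where $K:\sigma\to\mathbf{int}$ is a value program and $S=(S_n)$ is an arbitrary sequence of sets of integers. Its *score* on a program $M:\sigma$ is

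$$O_n(M)=\Pr[(KM)_n\text{ evaluates into }S_n].$$

It *separates* $M$ and $N$ if $|O_n(M)-O_n(N)|$ is not negligible. It is *computational* if $S_n=\{1\}$ for all $n$.

We write $M\approx_c N$ if no computational observer separates $M$ and $N$. We write $M\approx_s N$ if no observer at all does.

The relation $\approx_c$ is *computational context equivalence*. Lemma 2 will show that allowing arbitrary contexts in place of $K[\cdot]$ does not change it. At ground types it is ordinary computational indistinguishability.

The relation $\approx_s$ says that efficient contexts produce statistically close outputs. It contains exact context equivalence. It also contains every pair of programs that can be coupled so as to agree until some computationally infeasible event occurs.

Our proofs need a third family of observers.

**Definition 3.** A *verifier* is a value program $T:\mathbf{int}\times\tau\to\mathbf{int}$, together with a sequence $(B_n)$ of sets of integers. It *accepts* when it returns $1$. Let $\widehat T=\lambda p.\,\mathsf{code}(\mathsf{fst}\,p,\,Tp)$, where $\mathsf{code}$ is a pairing primitive.

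A *$T$-observer* of type $\sigma$ has the form $(\lambda x.\widehat T(Kx),S)$, where $K:\sigma\to\mathbf{int}\times\tau$ is a value program and $S_n=\{\mathsf{code}(c,1)\mid c\in B_n\}$.

We write $M\approx_T N$ if neither a computational observer nor a $T$-observer separates $M$ and $N$.

Thus a $T$-observer scores when $KM$ yields a pair $\langle c,P\rangle$ that $T$ accepts and that has $c\in B_n$. Membership in $B_n$ need not be efficiently decidable. Clearly ${\approx_s}\subseteq{\approx_T}\subseteq{\approx_c}$.

## 4 Computational Applicative Bisimulation

### 4.1 The Definition

An exact bisimulation couples the values of two programs, so that both can be generated from one random seed. In the computational version the two seeds need only be indistinguishable.

**Definition 4.** A *computational applicative bisimulation* is a type-indexed relation $\mathcal R$ on programs with the following property. Whenever $M\,\mathcal R\,N:\sigma$, there are ground programs $G\approx_c H$, and value programs $V(\bar x)$, $W(\bar x)$ with additional integer variables $\bar x$, such that:

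1. $M\approx_s(\mathsf{let}\ \bar x=G\ \mathsf{in}\ V(\bar x))$ and $N\approx_s(\mathsf{let}\ \bar x=H\ \mathsf{in}\ W(\bar x))$.
2. For all advice $\bar k$, the values $V(\bar k)$ and $W(\bar k)$ match. At type $\mathbf{int}$ this means that they are equal. At product types their components are $\mathcal R$-related. At function types, $V(\bar k)U\ \mathcal R\ W(\bar k)U$ for every value program $U$.

*Bisimilarity* is the union of all such relations.

Incompleteness of this one relation could be blamed on the details of its definition. We therefore strengthen it with the standard ways of combining equivalences.

**Definition 5.** A *theory* is a type-indexed equivalence $\sim$ on programs that is closed under the following rules.

- **(C)** If $M\sim N$, then $C[M]\sim C[N]$ for every program $C$ with a hole.
- **(A)** If $V,W$ are value programs of function type and $VU\sim WU$ for every value program $U$, then $V\sim W$.
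- **(H)** Let $H(x)$ be a program with an additional integer variable, and let $p\ge1$ be a polynomial. If $H(i)\sim H(i+1)$ for every advice $i$ with $i_n<p(n)$, then $H(0)\sim H(p)$.

Let $\sim_0$ be the least theory that contains $\approx_s$ at all types and $\approx_c$ at ground types. Let $\sim_1$ be the least theory that contains $\approx_s$ at all types and $\approx_c$ at oracle types.

The axioms of $\sim_0$ include pseudorandomness, DDH, LWE and indistinguishability obfuscation, whenever these are true. Rule (C) supplies reductions, and rule (H) supplies hybrid arguments.

### 4.2 Context Equivalence is a Theory

The next lemma is an asymptotic form of the "closed instances of use" theorem [19]. Its case $\approx_T$ is what makes the later separations possible.

**Lemma 2 (Key Lemma).** *The relations $\approx_s$, $\approx_c$ and $\approx_T$ are theories.*

*Proof.* All three are equivalences. For (H), fix an observer, and let $i_n$ be the index at which consecutive scores differ most. That difference is negligible, and the total difference is at most $p(n)$ times as large.

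For (A), suppose that an observer $(K,S)$ of the relevant class separates $V$ and $W$. Its scores then differ by at least $1/q(n)$ for some polynomial $q$ and infinitely many $n$.

Add a constant $f$ of the type of $V$, and count it as a value. A *call* is a term $E[fU]$, with $E$ an evaluation context and $U$ a value. Let $\mathsf H_j$ be the following process. It reduces $Kf$. At each of the first $j$ calls, it replaces the called occurrence of $f$ by $V$. At the next call, it replaces all occurrences of $f$ by $W$.

Up to that last replacement, and reading $f$ as $V$, this is a run of $KV$. Lemma 1 therefore bounds the number of calls by a polynomial $p(n)$. So $\mathsf H_0$ has the output distribution of $KW$, and $\mathsf H_{p(n)}$ has that of $KV$.

The processes $\mathsf H_j$ and $\mathsf H_{j+1}$ agree until the $(j+1)$-st call $E[fU]$. From there they behave as

$$\bar E[W\bar U]\qquad\text{and}\qquad\bar E[V\bar U],$$

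where the bar replaces $f$ by $W$. By averaging, for infinitely many $n$ there is a reachable call at which the scores of these two terms differ by at least $1/(p(n)q(n))$.

By Lemma 1, these calls have finitely many skeletons, even counting the positions of $f$. So one skeleton serves for infinitely many $n$. Reading off its numerals as advice, with $0$ at the other $n$, makes $\bar U$ a value program. It also gives an observer $(\lambda x.\bar E[x],S)$ that separates $V\bar U$ from $W\bar U$. This proves (A) for $\approx_s$ and $\approx_c$.

For $\approx_T$, it remains to treat $K=\lambda x.\widehat T(K'x)$. One of two cases holds for infinitely many of the chosen calls.

- The call occurs during the evaluation of $K'f$. Then $\bar E=\widehat T(E')$, and the new observer is again a $T$-observer.
- The call occurs afterwards. Then $\bar E=\mathsf{code}(c,E')$ for a numeral $c$. Since the two scores differ, $c\in B_n$. The computational observer $\lambda x.E'[x]$ then has the same scores.

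In both cases $V\bar U\not\approx_T W\bar U$, which proves (A).

For (C), let $M$ and $N$ be related. Then (A) relates the thunks $\lambda z.M$ and $\lambda z.N$, for a fresh $z$. Now $C[M]$ is equal to $(\lambda t.C[t\,0])(\lambda z.M)$ up to $\beta_v$, and likewise for $N$. Each of the classes of observers is closed under precomposition with a value program, so $C[M]$ and $C[N]$ are related. ∎

**Theorem 1 (Soundness).** *Bisimilarity is included in $\sim_0$, and ${\sim_0}\subseteq{\sim_1}\subseteq{\approx_c}$.*

*Proof.* The last two inclusions follow from Lemma 2 and minimality.

For the first, let $M\,\mathcal R\,N:\sigma$ and argue by induction on $\sigma$. The matching values of Definition 4 satisfy $V(\bar k)\sim_0W(\bar k)$. This is immediate at $\mathbf{int}$. It follows from the induction hypothesis by (C) at product types, and by (A) at function types.

Another use of (A) gives $\lambda\bar x.V\sim_0\lambda\bar x.W$. Since $G\sim_0H$, rule (C) gives $(\lambda\bar x.V)G\sim_0(\lambda\bar x.W)H$. Hence $M\sim_0N$. ∎

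### 4.3 Back to the First Example

Relate $\mathit{EXP}_{\mathit{FST}}$ to $\mathit{EXP}_{\mathit{SND}}$, and relate their applications to the same one or two arguments. In the first two stages no seed is needed. In the last stage, take the two ciphertext distributions as seeds, with $V=W=x$. This is a bisimulation, so the two experiments are context equivalent by Theorem 1.

## 5 Full Abstraction

### 5.1 Commitments and Verifiers

If one-way functions exist, there is a pseudorandom generator $\mathsf{prg}:\{0,1\}^n\to\{0,1\}^{3n}$ [17]. By counting, some $r_n\in\{0,1\}^{3n}$ is not the exclusive or of two of its outputs. Following Naor [21], and taking $(r_n)$ as advice, put

$$\mathsf{com}(0,s)=\mathsf{prg}(s),\qquad\mathsf{com}(1,s)=\mathsf{prg}(s)\ \mathsf{xor}\ r_n .$$

No string is a commitment to both bits. For uniform $s$, the two commitments are indistinguishable. An *opening* of $c$ is a pair $(b,s)$ with $c=\mathsf{com}(b,s)$. From now on, $B_n$ is the set of commitments to $1$.

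**Lemma 3.** *Let $T$ be a verifier, and let $M_0,M_1:\mathbf{int}\times\tau$ be programs. Suppose that the first component of $M_b$ is always a commitment to $b$, and that $T$ accepts $M_1$ with overwhelming probability.*

*If ${\approx_c}\subseteq{\approx_T}$ at ground types, then $M_0\not\sim_0M_1$. If this inclusion holds at oracle types, then $M_0\not\sim_1M_1$.*

*Proof.* By Lemma 2, $\approx_T$ is a theory. It contains $\approx_s$, and by hypothesis it contains the other axioms. So it contains $\sim_0$, respectively $\sim_1$. The $T$-observer with $K=\lambda x.x$ scores $0$ on $M_0$, and almost $1$ on $M_1$. ∎

### 5.2 Ground Assumptions Do Not Suffice

We use resettable zero-knowledge arguments of knowledge. Barak, Goldreich, Goldwasser and Lindell [2] constructed them from collision-resistant hashing, and Chung, Pass and Seth [9] from one-way functions. We need only the following weak form. It follows from the standard definitions by truncating expected-time algorithms and repeating the extractor.

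**Theorem 2 ([2, 9]).** *If one-way functions exist, every NP relation has an interactive argument $(\mathsf{Prv},\mathsf{Ver})$, with overwhelming completeness, that satisfies the two properties below. Write $\mathsf{Prv}_{x,w,\omega}$ for the function that maps a sequence of verifier messages to the prover's next message, on statement $x$, witness $w$ and coins $\omega$.*

*(ZK) For every polynomial-size oracle circuit family $A$ and polynomial $q$, there is a polynomial-size family $\mathsf{Sim}$ such that, for all large $n$ and all valid $(x,w)$,*

$$\bigl|\Pr\nolimits_\omega[A^{\mathsf{Prv}_{x,w,\omega}}(x)=1]-\Pr[\mathsf{Sim}(x)=1]\bigr|\le 1/q(n).$$

*(K) For all polynomials $t$ and $q$, there is a polynomial-size family $\mathsf{Ext}$ such that the following holds for all large $n$. If a prover circuit $P^*$ of size at most $t(n)$ makes $\mathsf{Ver}$ accept $x$ with probability at least $1/q(n)$, then $\mathsf{Ext}(x,P^*)$ is a witness for $x$ with probability at least $1-1/q(n)$.*

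The extractor receives the code of the prover, whereas $A$ only has oracle access to it.

Apply the theorem to statements $x=(r_n,c)$ whose witnesses are the openings of $c$. For uniformly random $s$ and $\omega$, define programs of type $\mathbf{int}\times(\mathbf{int}\to\mathbf{int})$ by

$$M_b=\mathsf{let}\ s,\omega\ \mathsf{random\ in\ let}\ c=\mathsf{com}(b,s)\ \mathsf{in}\ \bigl\langle c,\ \lambda h.\,\mathsf{Prv}_{(r_n,c),(b,s),\omega}(h)\bigr\rangle.$$

On input $\langle c,P\rangle$, the verifier $T$ runs $\mathsf{Ver}$ on $(r_n,c)$, using $P$ as the prover's next-message function. It rejects if $c$ is not a $3n$-bit string.

**Lemma 4.** $M_0\approx_cM_1$.

*Proof.* Let $K$ be a computational observer. The evaluation of $K\langle c,f\rangle$ can use $f$ only by applying it to numerals. By Lemma 1, it is therefore computed by a polynomial-size oracle circuit with oracle $f$.

By (ZK), the score of $K$ on $M_b$ is within $1/q(n)$ of $\Pr_s[\mathsf{Sim}(r_n,\mathsf{com}(b,s))=1]$. By hiding, the latter depends only negligibly on $b$. The polynomial $q$ is arbitrary. ∎

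**Lemma 5.** *If $G\approx_cH$ at a ground type, then $G\approx_TH$.*

*Proof.* Let $O$ be the $T$-observer built from $K$, and let $q$ be a polynomial. We define a polynomial-size circuit $D$ that takes a possible value $k$ of $G$ or $H$.

1. Evaluate $Kk$ to a pair $\langle c,P\rangle$.
2. Turn the closed term $P$ into a prover circuit $P^*$, clocked at the bound that Lemma 1 gives for $\widehat T(Kk)$.
3. Run $\mathsf{Ver}$ against $P^*$, and independently run $\mathsf{Ext}((r_n,c),P^*)$.
4. Output $1$ if $\mathsf{Ver}$ accepts and $\mathsf{Ext}$ returns an opening of $c$ to $1$.

Condition on $\langle c,P\rangle$, and let $\gamma$ be the probability that $T$ accepts it. The clock does not change $\gamma$.

If $c\notin B_n$, then neither $O$ nor $D$ scores. If $c\in B_n$, then $O$ scores with probability $\gamma$, and $D$ with probability at most $\gamma$. When moreover $\gamma\ge1/q(n)$, property (K) and binding show that $D$ scores with probability at least $\gamma(1-1/q(n))$.

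So the scores of $O$ and $D$ differ by at most $1/q(n)$ on every input. Since $D$ does not separate $G$ and $H$, we have $|O_n(G)-O_n(H)|\le 3/q(n)$ for all large $n$. The polynomial $q$ is arbitrary. ∎

**Theorem 3 (Full Abstraction).**

1. *If one-way functions exist, then $\sim_0$ is strictly finer than $\approx_c$, already at type $\mathbf{int}\times(\mathbf{int}\to\mathbf{int})$. In particular, bisimilarity is not fully abstract.*
2. *If no infinitely-often one-way function is computable by polynomial-size circuits, then $\approx_s$, $\sim_0$ and $\approx_c$ coincide at all types.*

*Proof.* Part 1 follows from Theorem 1 and Lemmas 3, 4 and 5.

For part 2, it suffices to show ${\approx_c}\subseteq{\approx_s}$. Under the hypothesis, every polynomial-size circuit family $F$ can be inverted distributionally [18]. That is, for each polynomial $q$ there is a polynomial-size family $\mathsf{Inv}$ such that, for uniform $z$ and all large $n$, the pairs $(z,F(z))$ and $(\mathsf{Inv}(F(z)),F(z))$ are at statistical distance at most $1/q(n)$.

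Let $M\approx_cN$, and let $K:\sigma\to\mathbf{int}$ be a value program. Let $\mu_0,\mu_1$ be the output distributions of $KM$ and $KN$, and let $\Delta$ be their statistical distance. Let $F(b,\rho)$ sample $\mu_b$ with coins $\rho$.

Consider the computational observer that runs $K$, inverts $F$ on the result, and returns the bit $b$ it finds. With an exact inverter its advantage would be

$$\sum_k(\mu_1(k)-\mu_0(k))\frac{\mu_1(k)}{\mu_0(k)+\mu_1(k)}=\frac12\sum_k\frac{(\mu_1(k)-\mu_0(k))^2}{\mu_0(k)+\mu_1(k)}\ \ge\ \Delta^2,$$

by the Cauchy–Schwarz inequality. With $\mathsf{Inv}$ the advantage is at least $\Delta^2-4/q(n)$. It is negligible for every $q$, so $\Delta$ is negligible. ∎

Part 1 does not depend on the absence of state. Lemma 5 uses only that an intermediate program leaves behind a prover with a small circuit, and this is equally true of stateful games. Nor does it help to allow statistical steps with inverse-polynomial error. One fixed observer scores $0$ on $M_0$ and almost $1$ on $M_1$, so the errors against it would have to add up to almost $1$.

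### 5.3 Oracle Assumptions Do Not Suffice

The equivalence $M_0\approx_cM_1$ lives at an oracle type, so it is an axiom of $\sim_1$. We now show that $\sim_1$ is incomplete as well. The extractor will no longer have the code of the assumption. Instead it will rewind a *callback*, which no context can do.

Assume that there are polynomial-time permutations $\pi_n$ of $\{0,1\}^n$, and $\delta>0$, such that for all large $n$ no circuit of size $2^{n^\delta}$ inverts $\pi_n$ with probability $2^{-n^\delta}$. The standard constructions [6, 15, 17] then give some $\varepsilon>0$ and the following tools, all secure against circuits of size $2^{n^\varepsilon}$:

- the generator $\mathsf{prg}$, and hence $\mathsf{com}$;
- pseudorandom functions $F_\kappa$ with $n$-bit outputs;
- for each NP relation, a three-message protocol with transcripts $(a,e,z)$, fixed message lengths and $n$-bit public challenges $e$.

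The protocol is perfectly complete. It is *witness indistinguishable*: a verifier cannot tell which of two given witnesses is used. It is also *specially sound*: two accepting transcripts with the same $a$ and different $e$ efficiently yield a witness.

Let $m=\lceil n^{\varepsilon/2}\rceil$. Then $\pi_m$ is one-way against circuits of size polynomial in $n$. But it can be inverted in size $2^m\mathrm{poly}(n)$, which is far below $2^{n^\varepsilon}$.

We use the protocol for statements $(c,y)$ with $y\in\{0,1\}^m$. A witness is either an opening of $c$ or the preimage $\pi_m^{-1}(y)$. Let $\mathsf{First}$ compute the first message and the prover's state, and let $\mathsf{Resp}$ compute the response. Define

$$\begin{aligned}N_b={}&\mathsf{let}\ s=\mathsf{rnd}\ \mathsf{in\ let}\ c=\mathsf{com}(b,s)\ \mathsf{in}\\&\bigl\langle c,\ \lambda y.\lambda g.\ \mathsf{let}\ (a,t)=\mathsf{First}((c,y),(b,s))\ \mathsf{in\ let}\ e=g\,a\ \mathsf{in}\ \mathsf{code}(a,e,\mathsf{Resp}(t,e))\bigr\rangle .\end{aligned}$$

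Here $y$ and $e$ are read as strings of $m$ and $n$ bits. The type of $N_b$ is $\mathbf{int}\times(\mathbf{int}\to(\mathbf{int}\to\mathbf{int})\to\mathbf{int})$.

On input $\langle c,P\rangle$, the verifier $T$ samples a uniform $y$ and a key $\kappa$, and evaluates $P\,y\,F_\kappa$. It accepts if the result is an accepting transcript $(a,e,z)$ for $(c,y)$ with $e=F_\kappa(a)$.

**Lemma 6.** $N_0\approx_cN_1$.

*Proof.* Fix a computational observer. A *session* is one evaluation of the body of $\lambda g$. By Lemma 1 there are polynomially many sessions. In hybrid $j$, the first $j$ sessions to start use the witness $\pi_m^{-1}(y)$, found by exhaustive search. The others use $(b,s)$.

To compare hybrids $j$ and $j+1$, fix $s$ and the run up to the start of session $j+1$. This fixes the statement and its two witnesses. The rest of the experiment is a circuit of size $2^m\mathrm{poly}(n)$ that acts as the verifier of this one session. It receives $a$, and computes one challenge by evaluating $g\,a$. It runs all other sessions itself, including those nested in $g\,a$. It never needs a second response for the same $a$, because the calculus cannot return twice from $g\,a$.

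By witness indistinguishability, consecutive hybrids are negligibly close, uniformly in $j$. The last hybrid does not use the opening. It is a circuit of size $2^m\mathrm{poly}(n)$ applied to $c$, so its score depends only negligibly on $b$. ∎

**Lemma 7.** *If $A\approx_cA'$ at an oracle type, then $A\approx_TA'$.*

*Proof.* Let $O$ be the $T$-observer built from $K$, and let $q$ be a polynomial. We define an oracle circuit $D$. Its inputs are the integer components of a value of $A$ or $A'$, and its oracles are the function components.

The circuit interprets $K$ on this value, with constants standing for the oracles, and obtains $\langle c,P\rangle$. It runs $T$ once. It then repeats the following trial, which is the forking argument of [24].

1. Choose $y$ uniformly. Evaluate $P\,y\,g$, where $g$ is a lazily sampled random function. Store the current term and the table of $g$ at each new query to $g$.
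2. Suppose the result is an accepting transcript $(a,e,z)$, where $a$ was queried and answered by $e$. Return to the point of that query, and run again with fresh randomness.
3. If this gives an accepting transcript $(a,e',z')$ with $e'\ne e$, compute a witness.

Step 2 is possible because the oracles take and return integers. No oracle call is pending when $g$ is queried, so the stored term is the whole state of the computation.

The circuit outputs $1$ if $T$ accepted and some trial produced an opening of $c$ to $1$.

Fix the value of $A$ or $A'$, and fix $\langle c,P\rangle$. These have polynomial size, so they can serve as advice. The negligible bounds below are therefore uniform in them. As in Lemma 5, the only case to examine is that $c\in B_n$ and $T$ accepts with probability at least $1/q$.

Let $Q$ be a polynomial bound on the number of queries to $g$. Replacing $F_\kappa$ by a random function changes the acceptance probability negligibly. Acceptance with an unqueried $a$ then has probability at most $2^{-n}$.

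Let $p_j$ be the conditional probability, given $y$ and the run up to its $j$-th new query, that the run is accepted with that query as $a$. Put $p_j=0$ if there is no such query. For large $n$ we have $\sum_j\mathbb E[p_j]\ge1/(2q)$. The two runs of a trial are both accepted at the same query with probability

$$\sum_j\mathbb E[p_j^2]\ \ge\ \frac1Q\Bigl(\sum_j\mathbb E[p_j]\Bigr)^2\ \ge\ \frac1{4q^2Q}.$$

The two challenges coincide with probability at most $Q2^{-n}$. The extracted witness is $\pi_m^{-1}(y)$ only with negligible probability, since a trial is a polynomial-size circuit run on a uniform $y$.

So a trial finds an opening with probability at least $1/(5q^2Q)$. After $5nq^2Q$ trials, an opening is missed with probability at most $\exp(-n)$.

Hence, for large $n$, the scores of $D$ and $O$ differ by at most $1/q(n)$ on both $A$ and $A'$. By Section 3.2, $D$ is a computational observer, so it does not separate them. The polynomial $q$ is arbitrary. ∎

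Lemmas 3, 6 and 7 give the second main result.

**Theorem 4.** *If subexponentially hard one-way permutations exist, then $\sim_1$ is strictly finer than $\approx_c$ at a second-order type.*

## 6 A Comparison with Testing

The completeness proof in [11] goes through tests. We give tests much more power than they have there.

An *applicative test* is a randomized decision tree that keeps a list of terms, initially containing only the program. Each action copies an entry and evaluates it, applies it to a closed value, projects it, or reads the integer it holds. Neither the computation between actions nor the size of the arguments is bounded. The tests of [11] are non-adaptive special cases.

At oracle types, a computational observer is just an efficient test that evaluates the program once. At second order, observers can do much more.

Let $\mathbb F$ be the field with $2^n$ elements. Let $\mathsf{bit}(k)$ be $0$ if $k=0$, and $1$ otherwise. For a fixed $d\ge1$, define two programs of type $(\mathbf{int}\to\mathbf{int})\to\mathbf{int}$:

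$$\begin{aligned}L_d&=\mathsf{let}\ p\ \text{be a random polynomial of degree}\le d\ \mathsf{in}\ \lambda g.\ \mathsf{let}\ r\leftarrow\mathbb F\ \mathsf{in}\ \mathsf{bit}(g(r,p(r))),\\ R&=\lambda g.\ \mathsf{let}\ r,u\leftarrow\mathbb F\ \mathsf{in}\ \mathsf{bit}(g(r,u)).\end{aligned}$$

An observer $K$ has *depth at most $d$* if no run of $KR$ ever has more than $d$ pending calls of $R$.

We abstract such observers as follows. A *strategy of depth $0$* is a random bit. A *strategy of depth $j+1$* is a randomized decision tree that makes at most $q$ queries and outputs a bit. Each query is a family $(A_z)_{z\in\mathbb F^2}$ of strategies of depth $j$. It is answered by drawing $z$ and running $A_z$.

Let $v_p(A)$ be the probability that $A$ outputs $1$ when every $z$ is drawn as $(r,p(r))$ with $r$ uniform. Let $v_*(A)$ be that probability when every $z$ is uniform. Put $\eta=2^{-n/2}+d\,2^{-n}$.

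**Lemma 8.** *Let $A$ have depth $j$, and let $i+j\le d$. Let $p$ be uniform among the polynomials of degree at most $d$ that take prescribed values at no more than $i$ points. Then*

$$\mathbb E_p\,|v_p(A)-v_*(A)|\le\epsilon_j,\qquad\text{where }\epsilon_0=0\text{ and }\epsilon_{j+1}=q(\epsilon_j+\eta).$$

*Proof.* We argue by induction on the depth. Depth $0$ is trivial, so let $A$ have depth $j+1$.

Consider one query $(A_z)$, and put $h(z)=v_*(A_z)$. Its two answer probabilities differ by at most

$$\mathbb E_r\bigl|v_p(A_{(r,p(r))})-h(r,p(r))\bigr|\ +\ \bigl|\mathbb E_r\,h(r,p(r))-\mathbb E_z\,h(z)\bigr|.$$

For the first term, fix $r$ and condition on $p(r)$. This prescribes at most one more point. By the induction hypothesis, the term has expectation at most $\epsilon_j$.

The second term is the absolute value of

$$2^{-n}\sum_r\bigl(h(r,p(r))-\mathbb E_u\,h(r,u)\bigr).$$

The prescribed points contribute at most $d\,2^{-n}$. At the other points the values $p(r)$ are uniform and pairwise independent, because $i+2\le d+1$. Their contribution has mean $0$ and variance at most $2^{-n}$. So the second term has expectation at most $\eta$.

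Now couple the two runs of $A$ until their answers first differ. The difference $|v_p(A)-v_*(A)|$ is at most the expected sum of the errors of the queries made in the uniform run. That run is independent of $p$ and makes at most $q$ queries. Averaging over $p$ gives $q(\epsilon_j+\eta)$. ∎

**Theorem 5.** *Let $d\ge1$ be fixed.*

1. *An applicative test with $q$ actions has advantage $O(q\,2^{-n/2})$ between $L_1$ and $R$.*
2. *An observer of depth at most $d$ has advantage at most $\mathrm{poly}(n)\,2^{-n/2}$ between $L_d$ and $R$.*
3. *Some computational observer of depth $d+1$ has advantage $\frac12-O(2^{-n})$ between $L_d$ and $R$.*

*Proof.* For part 1, each evaluation of $L_1$ draws an independent polynomial. Each evaluation of an application to a closed $g$ is a query made of strategies of depth $0$. As in the proof of Lemma 8, every such query has expected error at most $\eta$. The same coupling then bounds the advantage by $q\eta$.

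For part 2, a call in an evaluation context $E$ draws a point $z$ and evaluates $\mathsf{bit}(g\,z)$. This evaluation does not depend on $E$, and it passes one bit to $E$. By induction on the depth, the observer is therefore a strategy of depth $d$, with $q$ polynomial by Lemma 1. The bounds on depth and on $q$ also hold against $L_d$, since every sequence of points is possible under $R$. Now apply Lemma 8 with $i=0$.

For part 3, given the function $f$, evaluate

$$f\bigl(\lambda z_0.\,f(\lambda z_1.\cdots f(\lambda z_d.\,\varphi(z_0,\dots,z_d))\cdots)\bigr).$$

The primitive $\varphi$ interpolates its arguments and returns the lowest bit of the constant coefficient. It returns $0$ if two abscissas collide. Do this twice, and output $1$ if the results agree.

Collisions have probability $O(2^{-n})$. In their absence, the two results are equal under $L_d$, and they are independent uniform bits under $R$. ∎

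So indistinguishability by polynomially many applicative actions is not sound for $\approx_c$. Exact testing equivalence does separate $L_1$ from $R$, but only through exponentially small differences in probability.

## 7 Conclusions

The two inclusions that collapse for exact call-by-value equivalence both become strict in the computational setting, for different reasons. Tests are too coarse because they cannot feed a program's outputs back into it from inside a callback. Bisimulation up to ground assumptions is too fine because some true equivalences rest on the difference between running a program and reading its code. That second failure occurs as soon as one-way functions exist. A complete method must therefore allow unboundedly nested interaction, and it must have computational principles beyond facts about strings and stateless first-order oracles.

We have not constructed a useful method of this kind. We also do not know whether Theorem 4 holds under polynomial hardness assumptions, or whether the true equivalences at some finite order generate all the others.
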